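# The Kibble–Zurek law for the slowly quenched stochastic Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg–Landau equation with weak additive noise, when its control parameter is swept through the symmetry-breaking point in a long time $\tau$. The Kibble–Zurek argument predicts that this creates point defects with a density of order $\tau^{-d/4}$. We prove this law for the nonlinear equation, with a logarithmic correction and the exact constant. In dimension one, with space–time white noise, all but a vanishing fraction of the kinks correspond to zeros of an explicit Gaussian field. Their number stays asymptotically constant over a long time interval, which reaches the end of the quench if the noise intensity is at most $\tau^{-7/8}$. In dimensions two and three, with an ultraviolet cutoff on the noise, we determine the number of defects at the time of their formation.

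*2020 Mathematics Subject Classification.* 60H15, 35K57 (primary), 37H20, 60G60, 82C26 (secondary).

## 1. Introduction

A system driven at finite speed through a continuous phase transition is commonly modelled by the equation
$$
\partial_s\Phi=\Delta\Phi+\frac s\tau\,\Phi-|\Phi|^2\Phi+\sigma\xi,\qquad -\tau\le s\le\tau. \tag{1.1}
$$
Here $\tau$ is the quench time, $\xi$ is a noise and $\sigma$ is small. We let $\Phi$ have as many components as there are space dimensions, say $d$. Topological defects are then points: kinks for $d=1$, vortices for $d=2$ and monopoles for $d=3$. Equations of this type are used for superfluids, superconductors, ion crystals and the early universe [9].

For $s>0$ the state $\Phi=0$ is unstable, and distant regions break the symmetry independently. Kibble [15] observed that defects must form between them. Zurek [20] estimated their density as follows. The relaxation time $\tau/|s|$ exceeds the time left before the transition as soon as $|s|<\tau^{1/2}$. The correlation length at that moment is $\tau^{1/4}$, so there should be about $\tau^{-d/4}$ defects per unit volume.

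For kinks, this exponent was observed numerically by Laguna and Zurek [16]. Lythe [18] refined the prediction by counting the zeros of the linearized equation at the time when the cubic term becomes relevant. This produces a logarithmic correction; see also [8, 17] for higher dimensions. These arguments assume that each zero becomes one defect and that no other defects appear. The Kibble–Zurek exponent has been computed exactly for the quantum Ising chain, which reduces to free fermions [10]. To our knowledge, the law has not been proved for a nonlinear field equation such as (1.1).

The closest rigorous results concern other regimes. The slow passage through a pitchfork bifurcation with noise was analysed for one degree of freedom in [4]. Berglund and Nader [6] treat slowly forced stochastic PDEs on a torus of fixed size, where only the constant mode bifurcates. Hairer, Lê and Rosati [13] show that the autonomous deterministic Allen–Cahn equation with small random initial data forms interfaces along the nodal set of a Gaussian field. The generation and slow motion of kinks in the autonomous equation are studied in [7, 21], and the motion of one kink under noise in [12]. A defect density requires in addition a count of all defects in a large system, including those born from nearly degenerate zeros.

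Our first main result, Theorem 2.3, provides this count for $d=1$. It implies that for $e^{-\tau/8}\le\sigma\le\tau^{-7/8}$ the density of kinks at the end of the quench is
$$
\frac{1+o(1)}{2\pi}\;\tau^{-1/4}\Bigl(2\log\frac1{\sigma\tau^{3/8}}\Bigr)^{-1/4}, \tag{1.2}
$$
in agreement with Lythe's prediction. Theorem 2.5 gives the corresponding law for vortices and monopoles at the time when they form.

The approach comes from the work of Berglund and Gentz [5] on finite-dimensional slow–fast systems. They obtain the covariance of the linearized process from a deterministic Lyapunov equation. They then use the principal solution to confine the nonlinear paths to a layer whose shape is given by this covariance. We use this idea twice: around the state $0$ during the passage through the bifurcation, and around the two new stable states afterwards.

After the bifurcation, the relevant slow manifold consists of configurations with many kinks. Its dimension changes when kinks annihilate, and it is not uniformly hyperbolic. We therefore control the paths through their energy. Sturm's theorem bounds the energy at one time, with the sharp constant. An approximate equipartition estimate then shows that the continuing quench hardly increases it.

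Section 2 states the results. Sections 3 to 5 contain the proofs.

## 2. Results

### 2.1. Preliminaries

Put $s=\tau^{1/2}t$ and $\Phi=\tau^{-1/4}u$, and measure lengths in units of $\tau^{1/4}$. Then (1.1) becomes
$$
\partial_tu=\Delta u+tu-|u|^2u+\delta\xi,\qquad \delta=\sigma\tau^{(4-d)/8}. \tag{2.1}
$$
We consider (2.1) on the torus $\mathbb T=(\mathbb R/L\mathbb Z)^d$, and set
$$
T=\sqrt{2\log(1/\delta)},\qquad m(t)=\delta e^{t^2/2},\qquad L'=L/\sqrt T .
$$
Thus $m(T)=1$.

**Assumption 2.1.**

- We have $d\in\{1,2,3\}$, and the $d$ components of $\xi$ are independent. For $d=1$, $\xi$ is space–time white noise. For $d\ge2$, it is space–time white noise projected on the Fourier modes $|k|\le\kappa$, where $1\le\kappa\le\delta^{-1/d}$.
- The size of the torus satisfies $T\le L\le\delta^{-p}$ for some fixed $p$.
- The process starts at a time $-S$ with $2T\le S\le1/\delta$. The initial condition is deterministic, continuous and bounded by $1/\delta$.

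Equation (2.1) then has a unique global mild solution with continuous paths. All limits are taken as $\delta\to0$, uniformly in the other data, and $\delta$ is always assumed small. Constants $c,C>0$ depend only on $p$ and $d$. We write $\|\cdot\|$ for the supremum norm on $\mathbb T$ and $P_t=e^{t\Delta}$. We will use the times
$$
t_1=T-1,\quad t_2=\sqrt{T^2-20\log T},\quad t_3=\sqrt{T^2+20\log T},\quad t_4=T+1 .
$$

Besides the maximum principle, we rely on the following classical results.

- *Sturm's theorem* [2]. Let $v$ solve $v_t=v_{xx}+b(t,x)v$ on a circle, with $b$ bounded and with smooth initial data having only simple zeros. Then the number of zeros of $v$ never exceeds its initial value.
- *The Kac–Rice formula* [3]. Let $G$ be a smooth stationary centred Gaussian field in $d$ variables, with $d$ independent, identically distributed components of variance $1$ and nondegenerate gradient. Its zeros are almost surely nondegenerate, and their mean number per unit volume is $(2\pi)^{-d/2}\,\mathbb E|\det DG(0)|$.
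- *Gaussian concentration* [1]. A $K$-Lipschitz function of a standard Gaussian vector differs from its mean by more than $r$ with probability at most $2e^{-r^2/2K^2}$. We apply this to $L^2$-norms and to suprema of Gaussian fields. Mean suprema are estimated by Dudley's entropy bound.

### 2.2. The linear approximation

Let $w$ solve
$$
\partial_tw=\Delta w+tw+\delta\xi,\qquad w(-S)=0 .
$$
The variance of its Fourier mode $k$ is $\delta^2\Gamma_k(t)$, where $\Gamma_k$ solves the Lyapunov equation
$$
\dot\Gamma_k=2(t-|k|^2)\Gamma_k+1 .
$$
For $t\ll-1$, the solution follows the slow manifold $\Gamma_k=1/(2(|k|^2-t))$. This breaks down for $|t|$ of order $1$, which is Zurek's freeze-out time. For $t\gg1$ and small $k$, one has $\Gamma_k\approx\sqrt\pi\,e^{t^2-2t|k|^2}$.

Let $\tilde w$ be defined like $w$, but with the noise switched off at time $T/2$. For $t>T/2$ it is smooth. Let $a(t)^2$ be the variance of one component of $\tilde w(t,x)$, let $Z(t)$ be the number of zeros of $\tilde w(t)$, and put
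$$
G_t(y)=\tilde w(t,\sqrt T\,y)/a(t).
$$

**Proposition 2.2.** *Statements* (a) *and* (b) *hold uniformly for $t\in[t_1,t_4]$.*

(a) *We have $c\le a(t)T^{d/4}/m(t)\le C$. The covariance $R_t$ of each component of $G_t$ satisfies, for every multi-index $\alpha$,*
$$
\bigl|\partial^\alpha\bigl(R_t(y)-e^{-|y|^2/8}\bigr)\bigr|\le C_\alpha/T,\qquad y\in[-L'/2,L'/2]^d .
$$

(b) *We have $\mathbb EZ(t)=c_d(L')^d(1+O(1/T))$, and $Z(t)/\mathbb EZ(t)\to1$ in $L^1$. Here*
$$
c_1=\frac1{2\pi},\qquad c_2=\frac1{8\pi},\qquad c_3=\frac1{8\pi^2}.
$$

(c) *With probability tending to $1$, for all $t\in[t_1,t_2]$,*
$$
\|u(t)-w(t)\|+\|u(t)-\tilde w(t)\|\le CT^6m(t)^3 .
$$

### 2.3. Kinks

Let $d=1$. Since $u(t,\cdot)$ is rough, we count transitions between the two phases rather than zeros. A *kink* at time $t>0$ is an arc of $\mathbb T$ at whose endpoints $u(t,\cdot)$ has opposite signs and modulus at least $\sqrt t/2$. Let $N_t$ be the largest number of kinks with disjoint interiors.

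Put
$$
\ell=T^{-1/2}\log^2T,\qquad \eta(t)=t^{-2}\log T+\delta T^2t^{-3/4},
$$
and
$$
\mathcal K=\bigl\{x:\ |\tilde w(t_2,x')|\ge T^{-3}a(t_2)\ \text{ whenever } |x'-x|\le4\ell\bigr\}.
$$
The components of $\mathbb T\setminus\mathcal K$ are called *gaps*. A gap is *odd* if $\tilde w(t_2)$ has opposite signs at its two ends. Let $M$ be the number of odd gaps, with $M=0$ if $\mathcal K$ is empty.

**Theorem 2.3.** *Let $d=1$ and $J=[T+1,1/\delta]$. There is an event $\Omega$ with $\mathbb P(\Omega)\to1$ such that the following hold.*

(a) The pattern is frozen. *On $\Omega$, for all $t\in J$ and $x\in\mathcal K$,*
$$
\bigl|u(t,x)/\sqrt t-\operatorname{sign}\tilde w(t_2,x)\bigr|\le C\eta(t).
$$

(b) Kinks match zeros. *We have $M\le Z(t_2)$, and on $\Omega$ we have $M\le N_t$ for all $t\in J$. Moreover,*
$$
\mathbb E\Bigl[1_\Omega\sup_{t\in J}(N_t-M)\Bigr]+\mathbb E\bigl[Z(t_2)-M\bigr]\le C\,\frac L{\sqrt T}\,\frac{\log^3T}{\sqrt T}.
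$$

(c) The density. *In probability,*
$$
\sup_{t\in J}\Bigl|\frac{2\pi\sqrt T}{L}\,N_t-1\Bigr|\longrightarrow0 .
$$

On average, the gaps cover a fraction at most $CT^{-1}\log^3T$ of the circle (Lemma 3.3). At each time $t\in J$, all but a vanishing fraction of the odd gaps contain exactly one zero and one kink. The remaining zeros and kinks are negligible in number. On the scale $\sqrt T$, the kinks thus reproduce the zeros of a Gaussian field with limiting covariance $e^{-y^2/8}$.

**Corollary 2.4.** *Consider* (1.1) *for $d=1$, with $e^{-\tau/8}\le\sigma\le\tau^{-7/8}$ and a continuous initial condition bounded by $1$. Assume that the circle has length $\tau^{1/4}L$ with $T\le L\le\delta^{-p}$. As $\tau\to\infty$, the number of kinks per unit length at time $s=\tau$ is given by* (1.2), *where $o(1)$ tends to $0$ in probability.*

Indeed, the bounds on $\sigma$ give $2T\le\tau^{1/2}\le1/\delta$. Hence Theorem 2.3 applies with $S=t=\tau^{1/2}$. For instance, $\sigma=1/\tau$ gives the density $(2\pi)^{-1}(\tfrac54\tau\log\tau)^{-1/4}$.

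### 2.4. Vortices and monopoles

Let $d\in\{2,3\}$. Define $t_*\in[T,T+1]$ by $m(t_*)=T^{1+d/4}$. A *defect* is a connected component of $\{x:|u(t_*,x)|<\sqrt{t_*}/2\}$ on which $u(t_*)$ has nonzero Brouwer degree with respect to $0$. Let $N_*$ be the number of defects.

**Theorem 2.5.** *Assume in addition that $L\le e^{\sqrt T}$. There is a deterministic $\gamma=(1+o(1))/t_*$ such that, with probability tending to $1$,*
$$
\Bigl\|u(t_*)-\frac{\tilde w(t_*)}{\sqrt{1+\gamma|\tilde w(t_*)|^2}}\Bigr\|\le CT^{-1/3}\sqrt{t_*}\,. \tag{2.2}
$$
*Furthermore, $N_*/(c_d(L')^d)\to1$ in probability.*

Since $a(t_*)$ is of order $T$, (2.2) shows that $|u|$ has reached its saturated value $\sqrt{t_*}$ outside a vanishing fraction of the torus. In the units of (1.1), the density of defects is
$$
(c_d+o(1))\,\tau^{-d/4}\,(2\log(1/\delta))^{-d/4}.
$$

**Remark 2.6.** Theorem 2.3 applies whenever $\sigma\tau^{3/8}\to0$, but only up to time $1/\delta$. This restriction arises because we estimate the noise by its supremum after the kinks have formed. We expect (1.2) to hold at the end of the quench also for $\tau^{-7/8}\le\sigma\ll\tau^{-3/8}$, but we do not prove it. For $d\ge2$, defects interact over long distances, and we make no claim about later times. The case where $\delta$ is not small is not treated.

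## 3. Proofs – Passage through the bifurcation

### 3.1. Concentration around the linear process

The first lemma bounds deviations in terms of the principal solution of the linearized equation.

**Lemma 3.1.** *Let $V,\tilde V$ and $b$ be continuous, and let $Y=V-\tilde V$ solve*
$$
\partial_tY=\Delta Y+tY-\bigl(|V|^2V-|\tilde V|^2\tilde V\bigr)+b .
$$
*Then, for $s\le t$,*
$$
|Y(t)|\le e^{(t^2-s^2)/2}P_{t-s}|Y(s)|+\int_s^te^{(t^2-r^2)/2}\|b(r)\|\,dr .
$$
*For $d=1$, the same holds with $|Y|$ replaced on both sides by the positive part of $Y$.*

*Proof.* The map $V\mapsto|V|^2V$ has a positive semidefinite Jacobian. Hence $|Y|$ is a weak subsolution of $\partial_tv=\Delta v+tv+\|b\|$. For $d=1$, so is the positive part of $Y$. ∎

For $d=1$ we also need a process describing fluctuations after the bifurcation:
$$
\partial_tz=z_{xx}-tz+\delta\xi,\qquad z(t_1)=0 .
$$

**Lemma 3.2.** *Write $t_+=\max(t,0)$. On an event $\Omega_0$ with $\mathbb P(\Omega_0)\to1$, we have*
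$$
\begin{aligned}
\|w(t)\|&\le T^2\delta e^{t_+^2/2}+\delta^{2/5}, && -S\le t\le t_4,\\
\|w(t)-\tilde w(t)\|&\le e^{-T^2/9}, && t_1\le t\le t_4,\\
\|z(t)\|&\le\delta T^2t^{-1/4}, && t_1\le t\le1/\delta\quad(d=1).
\end{aligned}
$$

*Proof.* Let $p_s(x)=L^{-d}\sum_ke^{-s|k|^2+ik\cdot x}$, where the sum runs over the modes present in the noise. We have $p_s(0)\le C$ for $s\ge1$, and $\int_0^1p_s(0)\,ds\le C/\delta$. Each component of $w(t,x)$ has variance
$$
\delta^2\int_{-S}^te^{t^2-r^2}p_{2(t-r)}(0)\,dr\le C\delta^2e^{t_+^2}+C\delta e^{T},
$$
as one sees by splitting the integral at $r=t-1/2$. For $w-\tilde w$ the integral starts at $T/2$, which gives the bound $C\delta^2e^{t^2-T^2/4}+C\delta e^T$. The variance of $z(t,x)$ is at most
$$
C\delta^2\int_0^\infty e^{-ts}(1+s^{-1/2})\,ds\le C\delta^2t^{-1/2}.
$$

Divide each field by $T^{-2}$ times the bound claimed for it. The resulting fields have bounded variance. By the usual heat-kernel estimates, they are $\frac14$-Hölder from space–time to $L^2(\mathbb P)$, with constant at most $\delta^{-C}$. Their index sets have diameter at most $\delta^{-C}$. Dudley's bound therefore gives mean suprema at most $CT$. By Gaussian concentration, the suprema exceed $T^2$ with probability at most $e^{-cT^4}$. ∎

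*Proof of Proposition 2.2.* (a) Each component of $\tilde w(t)$ has covariance
$$
m(t)^2\int_{-S}^{T/2}e^{-r^2}p_{2(t-r)}(x)\,dr. \tag{3.1}
$$
Here $2(t-r)\ge T-2$. The range $r<-T/2$ contributes a relative error $O(e^{-cT^2})$.

For $|r|\le T/2$, we replace $p_{2(t-r)}$ by the heat kernel of $\mathbb R^d$. The periodic images and the modes $|k|>\kappa$ produce errors $O(e^{-cT})$, because $L\ge T$ and $\kappa\ge1$. In the variable $y=x/\sqrt T$, this kernel equals
$$
(8\pi T)^{-d/2}\beta^{d/2}e^{-\beta|y|^2/8},\qquad \beta=\frac T{t-r}.
$$
We have $\beta\in[1/2,3]$ and $|\beta-1|\le C(1+|r|)/T$. The same error bounds hold for derivatives in $y$. Integrating against $e^{-r^2}$ proves (a).

(b) By (a), the entries of $DG_t(0)$ have covariance $\frac14I+O(1/T)$. For a $d\times d$ matrix of independent standard Gaussians, the mean of $|\det|$ is $\sqrt{2/\pi}$, $1$ and $2\sqrt{2/\pi}$ for $d=1,2,3$. The Kac–Rice formula gives the value of $\mathbb EZ(t)$.

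Divide the torus of side $L'$ into $\lceil L'\rceil^d$ equal cubes. By (a), $G_t$ converges in law, in $C^2$ on compact sets, to the field with independent components of covariance $e^{-|y|^2/8}$. Its restrictions to two cubes whose distance tends to infinity converge jointly to independent copies. Almost surely, the limit field has only nondegenerate zeros, and none on the boundary of a given cube. Hence the numbers of zeros in these cubes converge jointly in law.

Their means converge by the Kac–Rice formula, so these numbers are uniformly integrable. Truncate them at a fixed level. The covariances of the truncated numbers in distant cubes tend to $0$, and Chebyshev's inequality gives a law of large numbers for their average. Uniform integrability allows us to remove the truncation.

(c) Apply Lemma 3.1 to $u$ and $w$, with $b=-|w|^2w$. Since $e^{-S^2/2}\le\delta^4$, we obtain on $\Omega_0$
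$$
\|u(t)-w(t)\|\le\delta^2m(t)+\int_{-S}^te^{(t^2-r^2)/2}\|w(r)\|^3dr\le C\delta^{1/5}m(t)+CT^6m(t)^3 .
$$
For $t\ge t_1$ we have $m(t)\ge e^{-T}$. So both $\delta^{1/5}m(t)$ and $\|w(t)-\tilde w(t)\|$ are smaller than $m(t)^3$. ∎

### 3.2. The gaps

Let $d=1$, and let $B$ be the sum of the cubes of the lengths of the gaps.

**Lemma 3.3.** *We have $\mathbb P(\mathcal K=\emptyset)\to0$, and*
$$
\mathbb P(0\notin\mathcal K)\le\frac{C\log^3T}{T},\qquad
\mathbb EB\le\frac{CL\log^{11}T}{T^2},\qquad
\mathbb E[Z(t_1)-M]\le\frac{CL\log^3T}{T}.
$$
*Moreover, $M\le Z(t_2)\le Z(t_1)$ almost surely.*

*Proof.* We work in the variable $y$, with $G=G_{t_2}$ and $\lambda=\ell/\sqrt T=T^{-1}\log^2T$. Call a point *low* if $|G|<T^{-3}$ there. Every point of a gap is within distance $4\lambda$ of a low point. Let $g_0$ be the length, in the variable $y$, of the gap containing $0$, with $g_0=0$ if $0\in\mathcal K$.

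Outside an event of probability $T^{-10}$, both $|G'|$ and $|G'''|$ are at most $\log T$ on $[-1,1]$. In that case, $g_0>0$ implies $|G(0)|\le T^{-3}+4\lambda\log T$. This gives the bound on $\mathbb P(0\notin\mathcal K)$.

If $g_0>40\lambda$, there are three low points within distance $24\lambda$ of $0$, at mutual distances at least $2\lambda$. Quadratic interpolation at these points gives $|G(0)|\le CT^{-3}+C\lambda^3\log T$. Hence
$$
\mathbb P(g_0>40\lambda)\le CT^{-3}\log^7T .
$$

Now let $1\le r\le L'/2$, and suppose that $(0,r)$ lies in a gap. Divide it into intervals with lengths between $8\lambda$ and $16\lambda$. Each contains a low point, so that
$$
\|G\|_{L^2(0,r)}\le CT^{-3}\sqrt r+C\lambda\|G'\|_{L^2(0,r)}. \tag{3.2}
$$
By (3.1), the covariance operator of $G$ has eigenvalues at most $Ce^{-k^2/2}$, where $k$ is the wave number in the variable $y$. Both norms in (3.2) are therefore $C$-Lipschitz functions of a standard Gaussian vector. Their second moments are $r$ and $O(r)$, respectively. By Gaussian concentration, (3.2) has probability at most $Ce^{-cr}$. Thus $\mathbb P(g_0\ge2r)\le Ce^{-cr}$, and in particular $\mathbb P(\mathcal K=\emptyset)\to0$.

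Splitting at $g_0=40\lambda$ and at $g_0=\log^2T$, we obtain $\mathbb Eg_0^2\le CT^{-3}\log^{11}T$. By stationarity, $\mathbb EB=LT\,\mathbb Eg_0^2$.

Each odd gap contains a zero, so $M\le Z(t_2)$. Sturm's theorem applied to $\tilde w$ gives $Z(t_2)\le Z(t_1)$. Finally, divide $\mathbb T$ into $\lceil L\rceil$ arcs of equal length $h$. The probability that $\tilde w(t_2)$ has opposite signs at the ends of a given arc is
$$
\frac1\pi\arccos R_{t_2}\bigl(h/\sqrt T\bigr)=\frac{h}{2\pi\sqrt T}\bigl(1+O(1/T)\bigr).
$$
If both ends also belong to $\mathcal K$, the arc contains an odd gap. Therefore
$$
\mathbb EM\ge\frac L{2\pi\sqrt T}\Bigl(1-\frac CT\Bigr)-2\lceil L\rceil\,\mathbb P(0\notin\mathcal K).
$$
Comparison with Proposition 2.2(b) completes the proof. ∎

## 4. Proofs – Kinks

Throughout this section $d=1$. We work on $\Omega=\Omega_0\cap\{\mathcal K\ne\emptyset\}$, and all estimates are pathwise. For $t_1\le t\le1/\delta$, put
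$$
\psi=u-z,\qquad \varphi=\psi/\sqrt t,\qquad f(v)=v-v^3 .
$$
For $t>t_1$ these are classical solutions of
$$
\psi_t=\psi_{xx}+t\psi-\psi^3+F,\qquad F=2tz+\psi^3-(\psi+z)^3,
$$
and
$$
\varphi_t=\varphi_{xx}+tf(\varphi)+t\zeta,\qquad \zeta=t^{-3/2}F-\frac{\varphi}{2t^2}. \tag{4.1}
$$
As long as $\|\varphi\|\le2$, Lemma 3.2 gives
$$
\|F\|\le C\delta T^2t^{3/4},\qquad\|\zeta\|\le C\eta(t). \tag{4.2}
$$

Note that $|\dot\eta|\le2\eta/t$. For a large constant $C_1$, the functions $\pm(1+C_1\eta)$ are therefore a supersolution and a subsolution of (4.1). Since $\|\varphi(t_1)\|<1$, it follows that
$$
\|\varphi(t)\|\le1+C_1\eta(t)
$$
up to time $1/\delta$. In particular, (4.2) holds throughout. Duhamel's formula on $[t-1/t,t]$ then yields $\|\varphi_x(t)\|\le C\sqrt t$ for $t\ge t_2$.

### 4.1. Formation and persistence of domains

**Proposition 4.1.** *For $x_0\in\mathcal K$, $|x-x_0|\le\ell/2$ and $t_3\le t\le1/\delta$,*
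$$
|\varphi(t,x)-\operatorname{sign}\tilde w(t_2,x_0)|\le C\eta(t).
$$

*Proof.* We may assume that $x_0=0$ and that the sign is positive. Only a lower bound on $\varphi$ is needed.

*Formation.* We have $m(t_2)=T^{-10}$. By Proposition 2.2, $\psi(t_2)\ge T^{-14}$ on $[-4\ell,4\ell]$, and $\|\psi(t_2)\|\le CT^{-8}$. Let $\mu$ solve $\dot\mu=t\mu-\mu^3$ with $\mu(t_2)=T^{-14}$. Then
$$
\mu(t_3)^{-2}=T^{28}e^{t_2^2-t_3^2}+2\int_{t_2}^{t_3}e^{r^2-t_3^2}dr\le T^{-12}+\frac1{t_2}.
$$
Thus $\mu(t_3)\ge\sqrt{t_3}\,(1-C\eta(t_3))$.

Apply Lemma 3.1 to the positive part of $\mu-\psi$. Since $t_3-t_2\le21T^{-1}\log T$, we get for $|x|\le3\ell$
$$
\mu(t_3)-\psi(t_3,x)\le T^{20}\Bigl(2e^{-\ell^2/(4(t_3-t_2))}+C\delta T^3\Bigr)\le T^{-2}.
$$
Hence $\varphi(t_3)\ge1-C\eta(t_3)$ on $[-3\ell,3\ell]$.

*Persistence.* We adapt the subsolutions of Fife and McLeod [11], viewing $\varphi$ as a periodic function on $\mathbb R$. Let $Q(\theta)=\tanh(\theta/\sqrt2)$. It satisfies
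$$
Q''=-f(Q),\qquad f'(Q)=-2+3\sqrt2\,Q'.
$$
Choose a smooth function $\chi$ which equals $|x|$ for $|x|\ge\ell/2$ and takes values in $[0,\ell/2]$ elsewhere, with $|\chi'|\le1$ and $|\chi''|\le C/\ell$. For a large constant $K$, put $q=K\eta$ and
$$
\rho(t)=2\ell-3\sqrt2\int_{t_3}^t\sqrt r\,q(r)\,dr .
$$
For $t\le1/\delta$, the integral is at most $CK(T^{-1/2}\log T+\delta^{1/4}T^2)$. Therefore $\rho(t)\ge\ell$.

Define $\underline\varphi=Q(\theta)-q$, where $\theta=\sqrt t\,(\rho-\chi)$. Then
$$
\begin{aligned}
\underline\varphi_t-\underline\varphi_{xx}-tf(\underline\varphi)
={}&t\bigl[f(Q)-f(Q-q)\bigr]+\sqrt t\,\dot\rho\,Q'\\
&-\dot q+\frac{\theta Q'}{2t}+tQ''(1-\chi'^2)+\sqrt t\,Q'\chi'' .
\end{aligned}
$$
By the choice of $\rho$, the first line on the right equals $-2tq+O(tq^2)$. The next two terms are $O(1/t)$. The last two vanish unless $|x|\le\ell/2$, in which case $\theta\ge\sqrt t\,\ell/2$. They are also $O(1/t)$, because $e^{-\sqrt t\,\ell/2}\le t^{-2}$ for $t\ge T$. The whole expression is thus at most $-tq$, which is smaller than $t\zeta$ if $K$ is large.

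At time $t_3$ we have $\underline\varphi\le1-q\le\varphi$ for $|x|\le3\ell$. For $|x|>3\ell$ we have
$$
\underline\varphi\le-1+Ct_3^{-2}-q\le-1-C_1\eta\le\varphi .
$$
By comparison, $\varphi\ge\underline\varphi$ up to time $1/\delta$. Finally, $\underline\varphi\ge1-C\eta$ for $|x|\le\ell/2$. ∎

### 4.2. Energy and equipartition

Fix $t\in[t_3,1/\delta]$. We use the coordinate $X=\sqrt t\,x$, in which kinks have width of order $1$, and primes now denote derivatives in $X$. Put
$$
W(v)=\tfrac14(1-v^2)^2,\qquad e_0=\int_{-1}^1\sqrt{2W(v)}\,dv,
$$
and
$$
e=\tfrac12\varphi'^2+W(\varphi),\qquad H=\tfrac12\varphi'^2-W(\varphi),\qquad g=\varphi''+f(\varphi).
$$
Note that $H'=\varphi'g$. The energy and the dissipation are
$$
E=\int e\,dX,\qquad D^2=\int g^2\,dX .
$$
The use of the energy and of the discrepancy $H$ to study slow motion is classical; see [7, 19].

Let $\Lambda_i$ be the lengths of the gaps in the coordinate $X$, and put
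$$
A^2=\sum_i\Lambda_i^3=t^{3/2}B .
$$
Let $N^\flat_t$ be defined like $N_t$, with $\psi$ in place of $u$.

**Lemma 4.2.** *With $\mathcal R=\eta^2L\sqrt t+D^2+DA$, we have*
$$
\int|H|\,dX\le C\mathcal R,\qquad E\le e_0N^\flat_t+C\mathcal R .
$$

*Proof.* Let $D(X)$ be the $L^2$-norm of $g$ on $[X-1,X+1]$. If $X$ corresponds to a point of $\mathcal K$, then Proposition 4.1 shows that $\varphi$ is within $C\eta$ of $1$, or of $-1$, on this interval. So $|\varphi'|\le C\eta$ at some point of the interval, and $|\varphi''|\le|g|+C\eta$ throughout it. It follows that
$$
e(X)\le C\bigl(\eta^2+D(X)^2\bigr)\quad\text{on }\mathcal K. \tag{4.3}
$$
Hence the integrals of $e$ and of $|H|$ over $\mathcal K$ are at most $C\mathcal R$.

Consider a gap $I_i=(a_i,b_i)$, and put
$$
h_i=\eta^2+e(a_i)+e(b_i)+\int_{I_i}|\varphi'g|\,dX .
$$
Then $|H|\le h_i$ on $I_i$, and $W(\varphi)\le h_i$ at both ends. Since $\varphi$ and $\varphi'$ are bounded, so is $e$. Thus (4.3) also gives $e\le C(\eta^2+D(X))$ on $\mathcal K$, and
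$$
h_i\le C\Bigl(\eta^2+D(a_i)+D(b_i)+\Lambda_i^{1/2}\|g\|_{L^2(I_i)}\Bigr).
$$
Every gap has length $\Lambda_i\ge8\ell\sqrt t\ge2$. The intervals defining $D(a_i)$ and $D(b_i)$ therefore have bounded overlap. By the Cauchy–Schwarz inequality,
$$
\sum_i\Lambda_ih_i\le C\bigl(\eta^2L\sqrt t+DA\bigr). \tag{4.4}
$$
This proves the first claim.

For the second claim, suppose first that $2h_i>W(1/2)$. Then $\int_{I_i}e\,dX\le C\Lambda_i\le C'\Lambda_ih_i$.

Suppose now that $2h_i\le W(1/2)$. Where $W(\varphi)\le2h_i$, we have $e=2W(\varphi)+H\le5h_i$. On each component of $\{W(\varphi)>2h_i\}\cap I_i$, we have $\varphi'^2/2=W(\varphi)+H>0$. So $\varphi$ is strictly monotone there, and $W(\varphi)=2h_i$ at both ends of the component. This forces $\varphi$ to run between $-v_i$ and $v_i$, where $v_i\in[1/2,1)$ solves $W(v_i)=2h_i$. Each such component is therefore a kink of $\psi$. On it,
$$
e=|\varphi'|\sqrt{2W(\varphi)}+\tfrac12\Bigl(|\varphi'|-\sqrt{2W(\varphi)}\Bigr)^2\le|\varphi'|\sqrt{2W(\varphi)}+|H|,
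$$
and the first term on the right has integral at most $e_0$. Summing over all components and all gaps, and using (4.4), we obtain the second claim. ∎

**Proposition 4.3.** *For $t_4\le t\le1/\delta$,*
$$
E(t)\le e_0Z(t_1)+\mathcal E,\qquad\text{where}\quad \mathcal E=C\log^2T\,\bigl(LT^{-3/2}+BT^{1/2}\bigr).
$$

*Proof.* In the coordinate $x$,
$$
E=\int\Bigl(\frac{\varphi_x^2}{2\sqrt t}+\sqrt t\,W(\varphi)\Bigr)dx .
$$
Equation (4.1) reads $\varphi_t=t(g+\zeta)$, so that
$$
\dot E=-t\int g(g+\zeta)\,dX-\frac1{2t}\int H\,dX .
$$
The last term is the effect of the continuing quench. Lemma 4.2, (4.2) and Young's inequality give
$$
\dot E\le-\frac t2D^2+\beta(t),\qquad \beta(t)=C\bigl(Lt^{3/2}\eta^2+Bt^{-3/2}\bigr). \tag{4.5}
$$
Moreover,
$$
\int_{t_3}^{1/\delta}\beta(t)\,dt\le C\bigl(LT^{-3/2}\log^2T+L\delta T^4+BT^{-1/2}\bigr)\le\mathcal E. \tag{4.6}
$$
It is therefore enough to prove the claim at $t=t_4$.

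Let $\bar u$ solve (2.1) without noise, with $\bar u(t_1)=\tilde w(t_1)$. By Sturm's theorem, $\bar u(t)$ has at most $Z(t_1)$ zeros. We have $m(t_1)^3\le Ce^{-3T}$ and $t_4^2-t_1^2=4T$. So Lemma 3.1 and Proposition 2.2(c) give, for $t_1\le t\le t_4$,
$$
\|\psi(t)-\bar u(t)\|\le e^{2T}\bigl(CT^6e^{-3T}+C\delta T^3\bigr)=o(1).
$$
Each kink of $\psi$ thus has a zero of $\bar u$ in its interior. Hence $N_t^\flat\le Z(t_1)$ on $[t_3,t_4]$.

Let $K=T/\log^2T$. We insert $DA\le KD^2+A^2/K$ into Lemma 4.2, and obtain on $[t_3,t_4]$
$$
Y(t):=E(t)-e_0Z(t_1)-C\log^2T\,\bigl(LT^{-7/2}+BT^{1/2}\bigr)\le CKD^2 .
$$
By (4.5), it follows that $\dot Y\le-cY\log^2T+\beta$. Since $Y(t_3)\le E(t_3)\le CL\sqrt T$ and $t_4-t_3\ge1/2$, we get
$$
Y(t_4)\le CL\sqrt T\,e^{-c\log^2T}+\int_{t_3}^{t_4}\beta(t)\,dt .
$$
Together with (4.6), this proves the claim after enlarging the constant in $\mathcal E$. ∎

### 4.3. Counting the kinks

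*Proof of Theorem 2.3.* Lemmas 3.2 and 3.3 show that $\mathbb P(\Omega)\to1$. Part (a) follows from Proposition 4.1, because $\|z\|/\sqrt t\le\eta$. It implies that every odd gap is a kink, so $M\le N_t$.

Fix $t\in J$, and let $n(v)$ be the number of points at which $\varphi(t,\cdot)=v$. Each odd gap contains such a point if $|v|<1-C\eta$. Each kink of $u$ contains one in its interior if $|v|<1/4$. By the area formula,
$$
E(t)\ge\int|\varphi'|\sqrt{2W(\varphi)}\,dX=\int n(v)\sqrt{2W(v)}\,dv\ge(e_0-C\eta^2)M+c\,(N_t-M).
$$
Proposition 4.3 and the inequality $M\le Z(t_1)$ now give, on $\Omega$,
$$
\sup_{t\in J}(N_t-M)\le C\bigl(Z(t_1)-M\bigr)+C\eta(t_4)^2Z(t_1)+C\mathcal E .
$$
Each term on the right is nonnegative. By Lemma 3.3 and Proposition 2.2(b), each has expectation at most $CLT^{-1}\log^3T$. Since also $M\le Z(t_2)\le Z(t_1)$, this proves (b).

By (b) and Markov's inequality, $\sup_{t\in J}|N_t-Z(t_2)|/L'\to0$ in probability. Part (c) then follows from Proposition 2.2(b). ∎

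## 5. Proofs – Vortices and monopoles

### 5.1. Saturation

We use the approximation of Kawasaki, Yalabik and Gunton [14]; a related profile appears in [13]. For $t_2\le t\le t_*$, put
$$
\gamma(t)=2\int_{t_2}^te^{r^2-t^2}dr,\qquad
\Theta_t(v)=\frac v{\sqrt{1+\gamma(t)|v|^2}},\qquad
U=\Theta_t(\tilde w).
$$
Then $\gamma(t)\le1/t_2$, $\gamma(t_*)=(1+o(1))/t_*$ and $U(t_2)=\tilde w(t_2)$.

*Proof of* (2.2). Using $\dot\gamma+2t\gamma=2$ and $\partial_t\tilde w=\Delta\tilde w+t\tilde w$, we find
$$
\partial_tU-\Delta U-tU+|U|^2U=-\sum_{i=1}^dD^2\Theta_t(\tilde w)[\partial_i\tilde w,\partial_i\tilde w]. \tag{5.1}
$$
By scaling, $|D^2\Theta_t|\le C\sqrt{\gamma(t)}\le CT^{-1/2}$.

Since $L\le e^{\sqrt T}$, Gaussian concentration shows that $\sup|DG_{t_2}|\le T^{1/3}$ with probability tending to $1$. We work on the intersection of this event with $\Omega_0$. The identity
$$
\tilde w(t)=\frac{m(t)}{m(t_2)}\,P_{t-t_2}\tilde w(t_2)
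$$
gives $\|\nabla\tilde w(t)\|\le Cm(t)T^{-d/4-1/6}$. So the right-hand side of (5.1) is at most $Cm(t)^2T^{-d/2-5/6}$ in norm.

Apply Lemma 3.1 to $u$ and $U+(w-\tilde w)$, which are driven by the same noise. Their difference at time $t_2$ is $u(t_2)-w(t_2)$, of norm at most $CT^{-24}$. Adding $w-\tilde w$ to $U$ changes the cubic term by at most $T^Ce^{-T^2/9}$. We obtain
$$
\|u(t_*)-U(t_*)\|\le CT^{-14}m(t_*)+CT^{-d/2-5/6}\,m(t_*)\int_{t_2}^{t_*}m(r)\,dr+o(1).
$$
The integral is at most $m(t_*)/t_2$, and $m(t_*)^2=T^{2+d/2}$. The right-hand side is thus $O(T^{1/6})$, which is (2.2) with $\gamma=\gamma(t_*)$. ∎

### 5.2. Counting the defects

*End of the proof of Theorem 2.5.* Assume that (2.2) holds. On the boundary of a defect we have
$$
|u(t_*)|=\sqrt{t_*}/2>|u(t_*)-U(t_*)| .
$$
So $U(t_*)$ has the same nonzero degree as $u(t_*)$ on the defect, which therefore contains a zero of $\tilde w(t_*)$. This shows that $N_*\le Z(t_*)$.

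For the lower bound, put $G=G_{t_*}$. Call a zero $y_0$ of $G$ *regular* if the smallest singular value of $DG(y_0)$ is at least $T^{-1/16}$, and $|D^2G|\le T^{1/32}$ on the unit ball around $y_0$. Let $r_0=T^{-1/8}$. For a regular zero, Taylor's formula gives
$$
|G(y)|\ge\tfrac12T^{-1/16}|y-y_0|\qquad\text{for }|y-y_0|\le2r_0 .
$$
The balls of radius $r_0$ around regular zeros are thus disjoint, and $G$ has degree $\pm1$ on each of them.

On the boundary of such a ball, $|\tilde w(t_*)|\ge cT^{3/4}$, because $a(t_*)\ge cT$. Hence $|U(t_*)|=(1-o(1))\sqrt{t_*}$ there. By (2.2), $|u(t_*)|>\sqrt{t_*}/2$ on this boundary, and $u(t_*)$ has degree $\pm1$ on the ball. By additivity of the degree, the ball contains a defect. So $N_*$ is at least the number of regular zeros.

It remains to count the other zeros. We use the cubes from the proof of Proposition 2.2(b). The field $G$ converges in law, locally in $C^2$, to a field whose zeros are nondegenerate. The probability that a given cube contains a zero which is not regular therefore tends to $0$. The number of zeros in a cube is uniformly integrable, so the expected number of such zeros per cube also tends to $0$. Consequently $(Z(t_*)-N_*)/(L')^d\to0$ in probability, and Proposition 2.2(b) completes the proof. ∎
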